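\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Down}{Down}
\newcommand{\step}[1]{\rightarrow_{#1}}
\newcommand{\nstep}[1]{\nrightarrow_{#1}}

\title{Width-Independent Exponents for Parity Games\\ with Bounded Tree and DAG Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parity games have recently been shown to lie in P, with a best explicit bound of
$O(n^{41})$. Algorithms designed for graphs of small width, on the other hand,
have exponents that grow with the width. In this paper we obtain small exponents
that depend neither on the width nor on the number of priorities. We show that a
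parity game with $n$ vertices and $m$ edges can be solved in $f(k)+n^{2+o(1)}$
time if it has treewidth $k$, and in $f(k)+m\cdot n^{2+o(1)}$ time if it has DAG
width $k$, or even directed treewidth $k$. For fixed $k$ and $d$ priorities, the
previous bounds, due to Fearnley and Schewe, were $O(n\cdot d^{3k+5})$ for
treewidth and $O(n^{k+3}\cdot d^{3k+2})$ for DAG width. For games with few
priorities, we also lower the first of these to $O(n\cdot d^{k-1})$. The
algorithms are deterministic, and do not rely on the polynomial time algorithms
for general games.
\end{abstract}

\section{Introduction}

In a parity game, two players move a token forever along the edges of a finite
directed graph, and the largest priority that they see infinitely often decides
the winner. Whether the winner can be found in polynomial time was open for
decades. Calude et al.~\cite{CJKLS} gave a quasipolynomial algorithm in 2017, and
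a 2026 preprint of OpenAI~\cite{OAI} gives a polynomial one (see
also~\cite{Fea}). The smallest explicit bound that we know of is
$O(m+n^{40}(d+1))$ operations for a game with $n$ vertices, $m$ edges, and $d$
priorities, which is $O(n^{41})$ in the worst case. It was derived by
Comin~\cite[Corollary~3]{Com} from work of Hajiaghayi and Mittal. In this paper
we ask how far the exponent drops when the graph has bounded treewidth or bounded
DAG width.

Interest in these classes comes from verification. Model checking for the modal
$\mu$-calculus amounts to solving a parity game, and for a fixed formula, this
game has bounded treewidth whenever the system does~\cite{Obd}. The control flow
graphs of structured programs are an important example of such
systems~\cite{Tho}.

Obdr\v{z}\'alek~\cite{Obd} gave the first polynomial algorithm for games of fixed
treewidth $k$, with a running time of $n\cdot d^{O(k^2)}$. Fearnley and
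Lachish~\cite{FL} later gave an $n^{O(k\log n)}$ algorithm. The best specialised
bound known to us is that of Fearnley and Schewe~\cite{FS}: given a tree
decomposition, their algorithm takes $O(n\cdot(k+1)^{k+5}\cdot(d+1)^{3k+5})$
time. Since $d$ can be as large as $n$, the exponent is $3k+6$ in the worst case.

For games of DAG width $k$, Berwanger et al.~\cite{BDHKO} obtained an
$n^{O(k^2)}$ bound, which Fearnley and Schewe improved to
$O(n^{k+3}\cdot k^{k+2}\cdot(d+1)^{3k+2})$. Hatzel and Schr\"oder~\cite{HS}
extended the algorithm of Berwanger et al.\ to a measure that lies between DAG
width and directed treewidth.

Fearnley and Schewe asked whether the exponent can be made independent of the
treewidth. The general polynomial algorithms now answer this question, but they
gain nothing from the structure of the graph. Thus the best worst-case exponent
has been $\min(3k+6,41)$ for treewidth, and $\min(4k+5,41)$ for DAG width.

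\subsection{Our contribution}

Our main result replaces the first of these exponents by $2+o(1)$. We show that
parity games of treewidth $k$ can be solved in $f(k)+n^{2+o(1)}$ time
(Theorem~\ref{thm:tw}). Here $f$ is computable, and the $o(1)$ term depends on
neither $k$ nor $d$. The running time stays at $n^{2+o(1)}$ for all
$k=o(\sqrt{\log n}/\log\log n)$.

For DAG width we obtain $f(k)+m\cdot n^{2+o(1)}$ time (Theorem~\ref{thm:dag}), so
the second exponent becomes at most $4+o(1)$. This algorithm never builds a DAG
decomposition. It needs only small separators for strongly connected components,
and so it applies to the larger class of games with bounded directed treewidth.

When $d$ is very small, a bound that is linear in $n$ is better than an almost
quadratic one. For this case we give a short dynamic program that lowers the
exponent of $d$ in the treewidth bound of Fearnley and Schewe from $3k+5$ to
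$k-1$ (Theorem~\ref{thm:few}).

All of our results concern sequential time. Fearnley and Schewe also showed that
games of bounded treewidth can be solved in NC$^2$, and Ganardi~\cite{Gan}
strengthened this to LogCFL. We do not improve these parallel bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parity games}

A parity game $G$ consists of a finite directed graph $(V,E)$ in which every
vertex has an outgoing edge, a partition of $V$ into the vertices $V_0$ of Even
and $V_1$ of Odd, and a priority from $D=\{2,\dots,d\}$ on each edge. The owner
of the current vertex chooses the next edge. Even wins an infinite play if the
limit superior of its priorities is even, and otherwise Odd wins. Priorities on
vertices can be moved to the incoming edges without changing the graph. After
renumbering, $d$ exceeds the number of distinct priorities by at most two.

Even's preference among priorities is given by the order
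$\dots\prec5\prec3\prec2\prec4\prec\cdots$.

\begin{lem}\label{lem:mono}
If $p_j\preceq q_j$ for all $j$, and $\limsup p_j$ is even, then $\limsup q_j$ is
even.
\end{lem}
\begin{proof}
Let $p=\limsup p_j$. Infinitely many $q_j$ are even and at least $p$. If $j$ is
large and $q_j$ is odd, then $p_j$ is odd and $q_j\le p_j<p$.
\end{proof}

Among parallel edges, it therefore suffices to keep the one that their owner
prefers. We assume that this has been done in the input, so $m\le n^2$ and
$\log d=O(\log n)$. A strategy is \emph{positional} if it always chooses the same
edge at the same vertex. We use two known results.

\begin{thm}[\cite{EJ,Mos}]\label{thm:det}
The vertices of a parity game split into sets $W_0$ and $W_1$ such that one
positional strategy of Even wins from all of $W_0$, and one positional strategy
of Odd wins from all of $W_1$.
\end{thm}

\begin{thm}[\cite{CJKLS}]\label{thm:qp}
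For a parity game with at most $N$ vertices and edges, these sets and strategies
can be computed in $2^{O(\log^2N)}$ time.
\end{thm}

As in~\cite{FS}, to \emph{solve} a game is to find the winner of a given vertex.
Our algorithms run on a deterministic random access machine. Logarithms are to
base two, and we assume that $n\ge4$ and $k\ge1$.

\subsection{Treewidth}

\begin{defi}
A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V$,
called \emph{bags}, such that both ends of each edge lie in a common bag, and the
bags containing any given vertex form a nonempty subtree.
\end{defi}

Following~\cite{FS}, the \emph{width} is the size of the largest bag, and the
\emph{treewidth} is the least possible width. If $G$ has treewidth $k$, then a
decomposition of width at most $2k$ can be found in $2^{O(k)}n$ time~\cite{Kor}.
Standard transformations~\cite{Klo}, which take linear time up to a factor
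$k^{O(1)}$, turn a decomposition into a rooted binary one with the same width and
$O(n)$ nodes.

\subsection{DAG width}

\begin{defi}[\cite{BDHKO}]
A \emph{DAG decomposition} of $G$ is an acyclic directed graph with a bag
$X_i\subseteq V$ at each node $i$, subject to the following conditions, where
$Y_i$ is the union of the bags reachable from $i$, including $X_i$.
\begin{enumerate}
\item The bags cover $V$.
\item If $j$ lies on a path from $i$ to $l$, then $X_i\cap X_l\subseteq X_j$.
\item For each arc $(i,j)$, every edge that leaves the set $Y_j\setminus X_i$
ends in $X_i\cap X_j$. If $i$ is a source, then no edge leaves the set $Y_i$.
\end{enumerate}
The \emph{DAG width} is the least possible size of the largest bag.
\end{defi}

We need only one consequence of this definition. A \emph{component} of a directed
graph will mean a strongly connected component. Call $G$ \emph{$k$-separable} if,
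for each $W\subseteq V$, there is a set $Z$ of at most $k$ vertices such that no
component of $G-Z$ contains more than half of $W$. Induced subgraphs inherit this
property.

\begin{lem}\label{lem:separable}
If $G$ has DAG width at most $k$, or directed treewidth less than $k$, then $G$
is $k$-separable.
\end{lem}
\begin{proof}
Suppose that the property fails for $W$. For $|Z|\le k$, let $C(Z)$ be the
component of $G-Z$ that contains more than half of $W$. Then $Z\subseteq Z'$
implies $C(Z')\subseteq C(Z)$. Such a map is a haven of order $k+1$, and its
existence forces the directed treewidth to be at least $k$~\cite[(3.1)]{JRST}.

Now suppose that there is a DAG decomposition with bags of size at most $k$. For
some source $i$, the set $C(\emptyset)$ meets $Y_i$, and hence lies in it. So
$C(X_i)\subseteq Y_i$. Whenever a node $i$ satisfies this inclusion, $C(X_i)$
meets $Y_j\setminus X_i$ for some successor $j$. Then $C(X_i\cap X_j)$ also meets
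this set, and lies in it by the third condition. Thus $C(X_j)\subseteq Y_j$.
Repeating this gives an infinite path in the decomposition, which is impossible.
\end{proof}

\section{Labels and Shapes}\label{sec:labels}

In this section we introduce the data structure used in
Sections~\ref{sec:open}, \ref{sec:dag}, and~\ref{sec:few}. It is a version of the
progress measures of~\cite{Jur,JL} with rational entries, so that labels can be
subtracted and new labels can be inserted between old ones.

A \emph{label} is an element of $\Lambda=\mathbb{Q}^d$. Labels are compared
lexicographically, with coordinate $d$ the most significant. We write
$\mathbf e_j$ for the $j$th unit vector, and $a|_p$ for the coordinates
$d,\dots,p$ of $a$. For $p\in D$ we define
\[
a\step{p}b\quad\Longleftrightarrow\quad
\begin{cases}
a|_p\le b|_p&\text{if $p$ is even,}\\
a|_p<b|_p&\text{if $p$ is odd.}
\end{cases}
\]
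Thus $a\step{p}a$ holds exactly when $p$ is even. Since $p\ge2$, none of these
relations depends on coordinate $1$.

The \emph{level} $\lambda(a)$ of a nonzero label is $+j$ or $-j$, where $j$ is its
most significant nonzero coordinate and the sign is that of $a$. We set
$\lambda(0)=0$. The map $\lambda$ is monotone, and
\begin{equation}\label{eq:level}
a\step{p}b\quad\Longleftrightarrow\quad
\begin{cases}
\lambda(b-a)>-p&\text{if $p$ is even,}\\
\lambda(b-a)\ge p&\text{if $p$ is odd.}
\end{cases}
\end{equation}

\begin{lem}\label{lem:compose}
We have $a\step{\max(p,q)}c$ if and only if $a\step{p}b\step{q}c$ for some label
$b$. The same holds with $\nrightarrow$ in place of $\rightarrow$ throughout.
\end{lem}
\begin{proof}
Let $P=\max(p,q)$. If $b$ exists, then $a|_P\le b|_P\le c|_P$, and one of these
inequalities is strict when $P$ is odd. Conversely, take $b=a+\mathbf e_p$ if
$p<q$, take $b=c-\mathbf e_q$ if $p>q$, and take $b=(a+c)/2$ if $p=q$. Negating
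the relations reverses the order and exchanges the roles of the two parities, so
the same proof gives the second statement.
\end{proof}

The \emph{shape} of a finite family of labels $(x_u)_{u\in X}$ is the matrix with
entries $\lambda(x_u-x_w)$. A \emph{code} for the family consists of a list
$u_1,u_2,\dots$ of $X$ in nondecreasing order of label, together with the
\emph{gaps} $g_i=\lambda(x_{u_{i+1}}-x_{u_i})\in\{0,\dots,d\}$. A code determines
the shape, because
\begin{equation}\label{eq:gaps}
\lambda(x_{u_j}-x_{u_i})=\max(g_i,\dots,g_{j-1})\qquad\text{for }i<j.
\end{equation}
Every list with every sequence of gaps is a code: add $\mathbf e_{g_i}$ at step
$i$, where $\mathbf e_0=0$. The next lemma allows our algorithms to store codes
instead of labels.

\begin{lem}\label{lem:extend}
Let $Y\subseteq X$ and $x\colon X\to\Lambda$. If $y\colon Y\to\Lambda$ has the
same shape as the restriction of $x$ to $Y$, then $y$ has an extension to $X$
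with the same shape as $x$.
\end{lem}
\begin{proof}
We may assume that $X=Y\cup\{v\}$ and $Y\ne\emptyset$. Choose $u\in Y$ to
minimise $g=|\lambda(x_v-x_u)|$. If $g=0$, set $y_v=y_u$. Otherwise, let $y_v$
agree with $y_u$ outside coordinate $g$. For every $w$ with
$|\lambda(x_v-x_w)|>g$, we then have
\[
\lambda(x_v-x_w)=\lambda(x_u-x_w)=\lambda(y_u-y_w)=\lambda(y_v-y_w).
\]
For the remaining $w\in Y$, the label $y_w$ agrees with $y_u$ above coordinate
$g$. If two of them satisfy $x_w<x_v<x_{w'}$, then
$\lambda(y_{w'}-y_w)=\lambda(x_{w'}-x_w)=g$. We can therefore choose coordinate
$g$ of $y_v$ to be larger than that of each remaining $y_w$ with $x_w<x_v$, and
smaller than that of each one with $x_w>x_v$.
\end{proof}

\section{Outline}

Before giving the proofs, we explain the two main algorithms informally, and say
where their ingredients come from.

\subsection{Recursion with many parts}

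Both algorithms remove a set $S$ of $O(kr)$ vertices, which leaves parts of size
at most $n/r$. They then solve the game by asking questions about the parts, and
answer these questions recursively. If each part is asked $R$ questions, then the
total work is roughly
\[
m\cdot R^{\log_rn}=m\cdot n^{\log R/\log r}.
\]
Recursion on separators was already used in~\cite{FL,FS}, with a constant $r$. We
let $r$ grow with $n$, so that factors of $R$ that depend only on $k$ disappear
from the exponent. The task is then to make $R$ a small power of $r$.

\subsection{The DAG width result}

Each player can certify a win by labelling the vertices of $S$. We keep track of
the pairs of candidate certificates that contradict each other, and show that
there is always a question that eliminates a constant fraction of these pairs.
This gives $R=O(kr\log n)$. Finding the question takes time exponential in $kr$,
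so we take $r$ slightly below $\log n$, and obtain $R\le r^{2+o(1)}$.

This approach is modelled on the balanced points that Chen, Li, and
Yannakakis~\cite{CLY} used to find fixed points of $\ell_\infty$ contractions
with few queries. Exponential time procedures for finding such query points
appear in~\cite{FH,CLY2}. These results do not apply directly, because the
standard numerical encoding of a parity game needs about $d\log n$ bits of
precision, which would put a factor $d$ into $R$. By counting codes rather than
numerical vectors, we pay only $\log d$.

\subsection{The treewidth result}

Here each part meets $S$ in only $O(k)$ vertices. A question asks whether Even can
achieve a given strategy profile, in the sense of~\cite{FS}, inside one part. We
solve a small game in which Even may use any profile that has not been ruled out,
and we test the profiles on which Even's strategy relies. This is a form of
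abstraction refinement~\cite{HJM}.

To bound the number of rounds, we test all roundings of these profiles to
multiples of powers of two. If Odd wins, then every round finds a new member of
one fixed set of $r\cdot(\log n)^{O(k)}$ unachievable profiles. The counting is
that of the classical bound on decision tree depth by the product of the two
certificate sizes~\cite{BI} (see also~\cite{AUY}). We can now afford a much larger
$r$, and obtain $R=r^{1+o(1)}$. This proof is given in Section~\ref{sec:tw},
which can be read directly after Section~\ref{sec:prelim}.

\section{Open Parity Games}\label{sec:open}

In this section we define the games on which the DAG width algorithm recurses,
and show that labels can certify their values.

\subsection{Payoffs and values}

An \emph{open game} $\Gamma$ is a parity game on a vertex set $U$ in which an edge
may also end at a \emph{terminal}, where the play stops. Each terminal $t$ carries
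some $\xi_t\in\Lambda\cup\{-\infty,+\infty\}$. There is always one terminal
carrying $-\infty$ and one carrying $+\infty$. The others carry labels, and we
denote the set of these by $T$. We declare that $a\step{p}+\infty$ always holds,
and that $a\step{p}-\infty$ never holds.

The \emph{payoff} of a play is a set of labels. A play that ends at $t$, and has
largest priority $p$, has payoff
\[
I(t,p)=\{a\in\Lambda:a\step{p}\xi_t\}.
\]
An infinite play has payoff $\Lambda$ if Even wins it, and $\emptyset$ otherwise.
The payoffs are initial segments of $\Lambda$, so they form a finite chain under
inclusion. Even wants a large payoff, and Odd wants a small one.

For each payoff $I$, the objective of obtaining at least $I$ becomes a parity game
once we record the largest priority seen so far. By Theorem~\ref{thm:det}, each
vertex $v$ therefore has a \emph{value} $\val_\Gamma(v)$: Even can force at least
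this payoff, and Odd can force at most this payoff. We store a value $I(t,p)$ as
the pair $(t,p)$. In an ordinary parity game, the value is $\Lambda$ on $W_0$ and
$\emptyset$ on $W_1$.

Suppose that a play with payoff $I$ is preceded by a nonempty path with largest
priority $q$. By Lemma~\ref{lem:compose}, the payoff of the combined play, which
we denote by $qI$, satisfies
\begin{equation}\label{eq:prefix}
\begin{aligned}
a\in qI&\iff a\step{q}b\text{ for some }b\in I,\\
a\notin qI&\iff a\nstep{q}b\text{ for some }b\in\Lambda\setminus I.
\end{aligned}
\end{equation}
To \emph{substitute} a vertex $u$ with value $I(t,p)$, we redirect each edge that
enters $u$ to $t$, and change its priority from $q$ to $\max(p,q)$.

\begin{lem}\label{lem:subst}
Substitution preserves the value of every vertex.
\end{lem}
\begin{proof}
In the original game, either player can follow an optimal strategy of the new game
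until an edge enters $u$, and then switch to an optimal strategy from $u$. Since
$qI$ is monotone in $I$, that player does at least as well as in the new game.
\end{proof}

\subsection{Certificates}

Let $S\subseteq U$. An \emph{Even candidate} is a map
$x\colon S\to\Lambda\cup\{-\infty\}$, and an \emph{Odd candidate} is a map
$y\colon S\to\Lambda\cup\{+\infty\}$. For a candidate $x$ of either kind, we
obtain $\Gamma[x]$ by \emph{cutting} each $u\in S$: all edges that enter $u$ are
redirected to a terminal carrying $x_u$, while $u$ keeps its outgoing edges.

An Even candidate $x$ is a \emph{certificate} if $x_u\in\val_{\Gamma[x]}(u)$
whenever $x_u$ is finite. An Odd candidate $y$ is a certificate if
$y_u\notin\val_{\Gamma[y]}(u)$ whenever $y_u$ is finite.

\begin{lem}\label{lem:cert}
Let $v\in S$ and $a\in\Lambda$. If $a\in\val_\Gamma(v)$, then Even has a
certificate with $x_v=a$. Otherwise, Odd has a certificate with $y_v=a$.
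\end{lem}
\begin{proof}
Consider cutting a single vertex $u$ of an arbitrary open game $\Delta$ with label
$b$, and call the result $\Delta_b$. We make two observations.

(i) If $b\in\val_\Delta(u)$, then $b\in\val_{\Delta_b}(u)$. If not, Odd has a
strategy from $u$ in $\Delta_b$ that keeps $b$ out of the payoff. Let Odd use it
in $\Delta$, restarting at every return to $u$. The largest priority $q$ between
consecutive visits to $u$ satisfies $b\nstep{q}b$, and so it is odd. If there are
infinitely many returns, then the payoff is empty. If there are finitely many,
then the payoff of the last part of the play omits $b$, and
by~\eqref{eq:prefix} so does the payoff of the whole play. This contradicts
$b\in\val_\Delta(u)$.

(ii) If $a'\in\val_\Delta(w)$, then $a'\in\val_{\Delta_b}(w)$ for all
sufficiently large $b\in\val_\Delta(u)$. Indeed, let Even play optimally from $w$
in the game in which $u$ has been substituted. If the play takes an edge that
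originally entered $u$, and its largest original priority is $q$, then
$a'\in q\val_\Delta(u)$ by Lemma~\ref{lem:subst}. So $a'\step{q}b_q$ for some
$b_q\in\val_\Delta(u)$. Any $b$ that is at least as large as these finitely many
labels $b_q$ will do. If $\val_\Delta(u)$ is empty, then no such edge is taken,
and the conclusion holds for $b=-\infty$.

Now cut $v$ with label $a$, and then cut the other vertices of $S$ one at a time.
For each of them, use a sufficiently large label from its value in the current
game, or $-\infty$ if that value is empty. By~(i), the certificate condition holds
at the new vertex, and by~(ii), it continues to hold at the earlier ones.

The proof for Odd exchanges the players, the parities, and the two lines
of~\eqref{eq:prefix}, and uses sufficiently small labels outside the values.
\end{proof}

\section{Parity Games With Bounded DAG Width}\label{sec:dag}

In this section we prove the $f(k)+m\cdot n^{2+o(1)}$ bound. In the first two
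subsections, we fix an open game $\Gamma$ on $U$, a code for the labels of $T$,
and a nonempty set $S\subseteq U$ of at most $s$ vertices. We extend every
candidate to $T$ by setting $x_t=\xi_t$.

\subsection{Queries and disputes}

A \emph{query} is a map $c\colon S\to\Lambda$, extended to $T$ in the same way.
Its \emph{answer} is the set $\{v\in S:c_v\in\val_{\Gamma[c]}(v)\}$. For any
$A\subseteq S$, we say that $(c,A)$ \emph{refutes}
\begin{itemize}
\item an Even candidate $x$, if there is a $v\in S\setminus A$ with $x_v$ finite
such that $\lambda(x_u-x_v)\le\lambda(c_u-c_v)$ for all $u\in S\cup T$ with $x_u$
finite;
\item an Odd candidate $y$, if there is a $v\in A$ with $y_v$ finite such that
$\lambda(y_u-y_v)\ge\lambda(c_u-c_v)$ for all $u\in S\cup T$ with $y_u$ finite.
\end{itemize}

\begin{lem}\label{lem:sound}
A query, together with its answer, never refutes a certificate.
\end{lem}
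\begin{proof}
Let $x$ be an Even certificate that satisfies the inequalities at $v$.
By~\eqref{eq:level}, a play from $v$ whose payoff in $\Gamma[x]$ contains $x_v$
has a payoff in $\Gamma[c]$ that contains $c_v$. Hence $v$ belongs to the answer.
The case of Odd is symmetric.
\end{proof}

A \emph{dispute} is a pair $(x,y)$ of an Even and an Odd candidate such that
$x_v>y_v$ for some $v\in S$. It is refuted if $x$ or $y$ is refuted. The following
lemma is our counterpart of a balanced point~\cite{CLY}. Its proof is the usual
construction of prices for an optimal assignment.

\begin{lem}\label{lem:balance}
For every finite family $(x^j,y^j)_{j\in J}$ of disputes, there is a query $c$
such that, for every $A\subseteq S$, the pair $(c,A)$ refutes at least $|J|/4$ of
them.
\end{lem}
\begin{proof}
Add a new index $0$, and set $x^j_0=y^j_0=0$. Consider the pairs of maps
$\phi,\psi\colon J\to S\cup\{0\}$ such that all $x^j_{\phi(j)}$ and
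$y^j_{\psi(j)}$ are finite, and $|\phi^{-1}(u)|=|\psi^{-1}(u)|$ for all $u$. The
constant maps to $0$ form one such pair. Choose a pair that maximises the label
\[
\sum_{j\in J}\bigl(x^j_{\phi(j)}-y^j_{\psi(j)}\bigr).
\]
Build a directed multigraph on $S\cup\{0\}$ as follows. For each finite $x^j_u$,
add an arc from $\phi(j)$ to $u$ of weight $x^j_u-x^j_{\phi(j)}$. For each finite
$y^j_u$, add an arc from $u$ to $\psi(j)$ of weight $y^j_{\psi(j)}-y^j_u$.

An arc represents changing $\phi(j)$, or $\psi(j)$, to $u$. This adds the weight
of the arc to the sum, lowers $|\phi^{-1}(\cdot)|-|\psi^{-1}(\cdot)|$ by one at
its tail, and raises it by one at its head. The arcs of a simple cycle have
distinct tails and distinct heads, so their changes can be made simultaneously,
and they produce another admissible pair. Hence no cycle has positive weight.

Let $c_u$ be the largest weight of a possibly empty path that ends at $u$, and
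then translate all of these labels so that $c_0=0$. The arcs give
\begin{equation}\label{eq:prices}
x^j_u-x^j_{\phi(j)}\le c_u-c_{\phi(j)}
\qquad\text{and}\qquad
y^j_u-y^j_{\psi(j)}\ge c_u-c_{\psi(j)}
\end{equation}
for all $u\in S\cup\{0\}$ for which the left side is finite. Adding $\xi_t$ to the
inequalities for $u=0$ shows that they also hold for $u=t\in T$. As $\lambda$ is
monotone, $(c,A)$ refutes $x^j$ whenever $\phi(j)\in S\setminus A$, and refutes
$y^j$ whenever $\psi(j)\in A$.

If $\phi(j)=\psi(j)=0$, then~\eqref{eq:prices} gives $x^j_u\le c_u\le y^j_u$ for
all $u\in S$, which is impossible for a dispute. Therefore
$|\phi^{-1}(S)|=|\psi^{-1}(S)|\ge|J|/2$. It follows that
\[
|\phi^{-1}(S\setminus A)|+|\psi^{-1}(A)|=|\phi^{-1}(S)|\ge|J|/2,
\]
and one of the two summands is at least $|J|/4$.
\end{proof}

\subsection{Finding the queries}

A \emph{dispute code} records which entries of a dispute are finite, and gives a
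joint code for these entries and $T$, in which $T$ appears in its stored order. A
gap between two adjacent terminals is fixed by the code of $T$. The other gaps, of
which there are at most $4s$, are called \emph{free}. The number of dispute codes
is thus at most
\begin{equation}\label{eq:count}
4^s\cdot(|T|+2s)^{2s}\cdot(d+1)^{4s}.
\end{equation}
Queries and single candidates have codes of the same kind, with at most $2s$ free
gaps. By Lemma~\ref{lem:extend}, any code that induces the correct shape on $T$ is
realised by labels that extend $\xi$. Refutation depends only on codes. We call a
dispute code \emph{live} if none of the queries asked so far has refuted it.

\begin{lem}\label{lem:find}
After $i$ queries, we can find in $(|T|+s+i+1)^{O(s)}$ time a query that refutes
at least one eighth of the live codes, whatever its answer is.
\end{lem}
\begin{proof}
Let $Q$ consist of $0$ and all gaps in the codes of $T$ and of the previous
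queries. The \emph{cells} of $Q$ are its singletons and the maximal intervals of
$\{0,\dots,d\}\setminus Q$. A \emph{box} is obtained by fixing the set of finite
entries and the sorted list, and choosing a cell for each free gap. There are
$(|T|+s+|Q|)^{O(s)}$ boxes. By~\eqref{eq:gaps}, each entry of a shape is, up to
sign, a maximum of gaps. Its comparison with $\pm q$, for any $q\in Q$, is
therefore constant on a box. Hence so are the properties of inducing the correct
shape on $T$, of being a dispute, and of being live. The size of a box is the
product of the sizes of its cells.

Let $M=64s^2$. We enlarge $Q$ to a set $Q'$ by adding, from each cell $C$, every
$\lceil|C|/M\rceil$th element, starting with the first. This adds at most $M$
elements per cell. Let $\rho(g)$ be the largest element of $Q'$ that is at most
$g$. The interval $(\rho(g),g]$ lies in the cell of $g$, and contains less than a
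$1/M$ fraction of that cell.

Apply Lemma~\ref{lem:balance} to one realisation of each live code, and let $c$ be
the resulting query. Replace each gap $g$ of its code by $\rho(g)$. Since $\rho$
is monotone, each entry $\pm g$ of the shape becomes $\pm\rho(g)$. Since $\rho$
fixes $Q$, the shape of $T$ is unchanged. We thus obtain the code of a query $c'$.

Call a live code \emph{exceptional} if one of its gaps lies in $(\rho(g),g]$ for
some gap $g$ of $c$. This can only happen when both gaps are free. In a uniformly
random live code, conditioned on its box, each free gap is uniform in its cell.
The fraction of exceptional codes is therefore at most $4s\cdot2s/M=1/8$.

If $e$ is an entry of the shape of a code that is not exceptional, and $g$ is a
gap of $c$, then $|e|\notin(\rho(g),g]$. So each of the inequalities $e\le g$,
$e\le-g$, $e\ge g$, and $e\ge-g$, if true, remains true with $\rho(g)$ in place of
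$g$. Such a code is thus refuted by $(c',A)$ whenever it is refuted by $(c,A)$.
Hence $(c',A)$ refutes at least $1/4-1/8$ of the live codes, for every $A$.

To find a query with this property, we try all query codes with gaps in $Q'$ and
all sets $A$, and count the refuted live codes using the boxes of $Q'$. Since
$|Q'|$ is polynomial in $|T|+s+i$, this takes the stated time.
\end{proof}

We can now remove $S$ from the game. Let $m_U$ be the number of edges that start
in $U$.

\begin{lem}\label{lem:reduce}
The values of $\Gamma$ can be found by computing the values of
$O(s\log(|T|+s+d))$ open games on $U\setminus S$, with
$m_U\cdot(|T|+s+\log d)^{O(s)}$ additional time. Each of these games has at most
$|T|+s$ labelled terminals, and has the same edges inside $U\setminus S$ as
$\Gamma$.
\end{lem}
\begin{proof}
We ask the queries given by Lemma~\ref{lem:find} until no live code remains.
By~\eqref{eq:count}, this takes $O(s\log(|T|+s+d))$ queries. No edge enters $S$ in
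$\Gamma[c]$, so the vertices in $U\setminus S$ form an open game of their own. To
answer $c$, we compute their values and substitute them. Every edge from $S$ then
leads to a terminal, and the answer can be read off using~\eqref{eq:level}.

We claim that, when no live code remains, each $v\in S$ satisfies
\begin{equation}\label{eq:read}
\val_\Gamma(v)=\{x_v:\text{$x$ is an unrefuted Even candidate and $x_v$ is finite}\}.
\end{equation}
The left side is contained in the right by Lemmas~\ref{lem:cert}
and~\ref{lem:sound}. Conversely, suppose that $x$ is unrefuted, and that $x_v$ is
a label outside $\val_\Gamma(v)$. Payoffs do not depend on coordinate $1$, so
$x_v-\mathbf e_1$ is also outside the value. By the same two lemmas, there is an
unrefuted Odd candidate with $y_v=x_v-\mathbf e_1$. Then $(x,y)$ is a dispute with
a live code, which is a contradiction.

By~\eqref{eq:read} and~\eqref{eq:level}, we can test whether
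$\val_\Gamma(v)\subseteq I(t,p)$ by enumerating the boxes of Even candidates, with
$p$ added to $Q$. Inclusion between $I(t,p)$ and $I(t',p')$ can be tested in the
same way, with $p$ and $p'$ added to $Q$ and a single new label in place of a
candidate. The set $I(t,p)$ grows with $p$ in the order $\preceq$. For each
terminal $t$, including the two infinite ones, binary search therefore finds the
least $I(t,p)$ that contains the value, if there is one. The least of these sets
is the value itself.

Finally, we substitute the vertices of $S$, and compute the remaining values by
solving one more open game on $U\setminus S$.
\end{proof}

\subsection{Finding the separators}

The next lemma uses the standard method for approximating treewidth and directed
treewidth (see~\cite{JRST}).

\begin{lem}\label{lem:sep}
Let $G$ be $k$-separable, let $U\subseteq V$, and let $r\ge2$. In
$2^{O(k)}\cdot r\cdot|U|\cdot m_U$ time we can find a set $S_U\subseteq U$ of at
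most $8kr$ vertices such that every component of $G[U]-S_U$ has at most $|U|/r$
vertices.
\end{lem}
\begin{proof}
Let $F$ be an induced subgraph of $G[U]$. Given a set $W$ of at most $4k+1$ of its
vertices, we first find a set $Z$ with $|Z|\le k$ such that no component of $F-Z$
contains more than three quarters of $W$. Let $Z^*$ be given by separability, and
list the components of $F-Z^*$ in topological order. Split the list after the
shortest prefix that contains a quarter of $W$, or at its end if there is no such
prefix. This partitions $W$ into $A_0=W\cap Z^*$ and two sets $A_1,A_2$ of size at
most $3|W|/4$, such that $Z^*$ meets every path from $A_2$ to $A_1$. We try all
partitions with these size bounds, and use a flow computation to look for a set
$Z\supseteq A_0$ of size at most $k$ that meets all such paths. Any such $Z$ is
suitable. This takes $2^{O(k)}m_U$ time.

Next, call a component \emph{large} if it has more than half of the vertices of
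$F$. We find at most $4k$ vertices whose removal leaves no large component. Start
with $W=\emptyset$. While $F-W$ has a large component $C$, add a vertex of $C$ to
$W$, and compute $Z$ as above. If $F-Z$ has no large component, then return $Z$.
If it has a large component $C'$, then replace $W$ by $Z\cup(W\cap C')$, which has
at most $k+\lfloor3(4k+1)/4\rfloor=4k$ elements. A large component for the new set
lies in $C'$, so it avoids the old set and the added vertex, and is a proper
subset of $C$. Thus, after at most $|U|$ iterations, we have either returned $Z$
or can return $W$.

Starting from $G[U]$, we apply this procedure to any remaining component with more
than $|U|/r$ vertices. The components that we treat whose sizes lie in
$(2^i|U|/r,\,2^{i+1}|U|/r]$ are disjoint, so there are fewer than $r/2^i$ of them.
Hence there are fewer than $2r$ applications.
\end{proof}

\subsection{The running time}

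\begin{thm}\label{thm:dag}
Given $k$ and a parity game of DAG width or directed treewidth at most $k$, the
sets $W_0$ and $W_1$ can be computed in $f(k)+m\cdot n^{2+o(1)}$ time, where $f$
is computable and the $o(1)$ term depends only on $n$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:separable}, after increasing $k$ by one we may assume that $G$
is $k$-separable. If $k>\log\log n$, or if $n$ is below a suitable constant, then
$n$ is bounded in terms of $k$, and we use any algorithm. Otherwise, set
\[
r=\lceil\log n/(\log\log n)^3\rceil,\qquad s=8kr,\qquad h=\lfloor\log_rn\rfloor.
\]
The sets of depth $0$ are the components of $G$. For each set $U$ of depth $j$, we
compute $S_U$ by Lemma~\ref{lem:sep}, and give depth $j+1$ to the components of
$G[U]-S_U$. The sets of depth $j$ are disjoint and have size at most $n/r^j$, so
the depth never exceeds $h$. This hierarchy is computed once, in
$m\cdot n^{1+o(1)}$ time.

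To compute the values of an open game, we treat its components in reverse
topological order, substituting the values already found. Each component $U$ then
forms an open game, to which we apply Lemma~\ref{lem:reduce} with $S=S_U$. The
games on $U\setminus S_U$ are handled recursively, and their components belong to
the hierarchy. Correctness follows from Lemmas~\ref{lem:subst}
and~\ref{lem:reduce}.

Throughout the recursion we have $|T|\le(h+1)s$, and
$s=O(\log n/(\log\log n)^2)$. Each use of Lemma~\ref{lem:reduce} therefore creates
at most $R=O(s\log n)$ games, where $R\le\log^2n$ for large $n$. Its additional
time is $m_U\cdot(\log n)^{O(s)}=m_U\cdot n^{o(1)}$. A set of depth $j$ is treated
at most $R^j$ times. Since $\log r=(1-o(1))\log\log n$, the total time is at most
\[
(h+1)\cdot R^h\cdot m\cdot n^{o(1)}
\le m\cdot n^{\log R/\log r+o(1)}\le m\cdot n^{2+o(1)}.\qedhere
\]
\end{proof}

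If $\log d=(\log n)^{o(1)}$, then Lemma~\ref{lem:reduce} gives
$R=(\log n)^{1+o(1)}$, and the same algorithm runs in $f(k)+m\cdot n^{1+o(1)}$
time.

\section{An Almost Quadratic Algorithm For Bounded Treewidth}\label{sec:tw}

In this section we prove our main result. The recursion works with
\emph{instances}, each of which consists of a parity game $G$, a vertex $z$, and a
tree decomposition of $G-z$ of width at most $k$. The \emph{size} of the instance
is $N=|V|-1$, and the task is to find the winner of $z$. An instance of size zero
is solved by inspecting the loops at $z$. From now on, we fix an instance with
$N\ge1$ and an integer $r\ge2$, and we write $\kappa=2k+1$.

\subsection{Dividing the game}

\begin{lem}\label{lem:divide}
In $(kr)^{O(1)}N$ time we can find a set $S$ containing $z$, a partition of
$V\setminus S$ into sets $P_1,\dots,P_t$, a partition of $E$ into sets
$E_1,\dots,E_t$, and sets $B_1,\dots,B_t\subseteq S$, such that $t\le6r$ and, for
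every $i$,
\begin{itemize}
\item $|P_i|\le N/r$ and $|B_i|\le\kappa$;
\item both ends of each edge in $E_i$ lie in $P_i\cup B_i$.
\end{itemize}
Empty parts are allowed.
\end{lem}
\begin{proof}
Take the decomposition to be rooted and binary, and charge each vertex of $G-z$ to
the highest bag that contains it. Working upwards, mark a node if more than $N/r$
is charged to it and to the descendants that are joined to it through unmarked
nodes, not counting marked descendants. Fewer than $r$ nodes are marked. Mark the
root as well, and close the marked set under lowest common ancestors. There are
now at most $2r$ marked nodes. The unmarked nodes form at most $4r$ subtrees, each
of which has charge at most $N/r$ and is adjacent to at most two marked nodes.

Let $S$ consist of $z$ and the vertices of the marked bags. Each unmarked subtree
gives a part: $P_i$ consists of the vertices outside $S$ that occur in its bags,
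and $B_i$ consists of $z$ and the vertices of the adjacent marked bags. A vertex
of $P_i$ occurs only in this subtree, and so it is charged there. Each marked node
also gives a part, where $P_i$ is empty and $B_i$ is its bag together with $z$.
Every bag, together with $z$, lies in some $P_i\cup B_i$, so every edge can be
assigned to a part.
\end{proof}

Note that every edge with an end in $P_i$ belongs to $E_i$. A \emph{port} is a
pair $\alpha=(v,i)$ such that $v\in B_i$ has an outgoing edge in $E_i$. Every
vertex of $S$ has a port, and there are at most $6r\kappa$ ports. An
\emph{excursion} from $\alpha$ starts at $v$ with an edge of $E_i$, and continues
until it next reaches $S$, or forever if it never does. A finite excursion has
\emph{outcome} $(u,p)$, where $u\in B_i$ is its last vertex and $p$ is its largest
priority.

\subsection{Claims}

Let $\rk(p)\in\{1,\dots,|D|\}$ be the position of $p$ in the order $\preceq$,
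where rank $1$ is best for Even. A \emph{profile} for the port $\alpha=(v,i)$ is a
map $c\colon B_i\to\{0,1,2,\dots\}$. It \emph{allows} the outcome $(u,p)$ if
$\rk(p)\le c(u)$. We compare profiles pointwise, and we call the pair
$(\alpha,c)$ a \emph{claim}.
\begin{itemize}
\item The claim is \emph{true} if Even can ensure that the excursion from $\alpha$
is either infinite and won by Even, or has an allowed outcome.
\item The claim is \emph{false} if Odd can ensure that the excursion is either
infinite and won by Odd, or has an outcome that is not allowed.
\end{itemize}
Clearly no claim is both true and false.

\begin{lem}\label{lem:claim}
Every claim for a port $(v,i)$ is true or false. We can find out which by solving
one instance of size $|P_i|$, whose priorities are at most $d+1$, and which can be
built in $k^{O(1)}N$ time.
\end{lem}
\begin{proof}
For each $u\in B_i$, choose $q_u\le d+1$ such that $(u,p)$ is allowed exactly when
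$\max(p,q_u)$ is even. If no outcome at $u$ is allowed, then the odd number in
$\{d,d+1\}$ has this property. Otherwise, let $p^*$ be the $\preceq$-least allowed
priority, and take $q_u=p^*-1$ if $p^*$ is even, and $q_u=p^*+1$ if it is odd.

We build a game on $P_i\cup\{z'\}$, where $z'$ is a new vertex with the same owner
as $v$. Take the edges of $E_i$ that start in $P_i\cup\{v\}$. An edge that starts
at $v$ now starts at $z'$. An edge with priority $p$ that ends at $u\in B_i$ now
ends at $z'$, and has priority $\max(p,q_u)$. Deleting $z'$ leaves $G[P_i]$, so
restricting the decomposition gives an instance with the same width bound $k$.

The winner of $z'$ has a positional winning strategy, which we use as a strategy
for the excursion. An infinite excursion that is consistent with it is won by that
player. A finite one, with outcome $(u,p)$, becomes a closed walk through $z'$
with largest priority $\max(p,q_u)$. This walk can be repeated forever
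consistently with the strategy, so $\max(p,q_u)$ has the parity of the winner.
Hence the claim is true if Even wins $z'$, and false if Odd does.
\end{proof}

We discard redundant parallel edges before solving the new instance. An instance
of size $N$ then always has $O(kN+1)$ edges.

\subsection{The optimistic game}

Let $\mathcal F$ be a set of false claims. The \emph{optimistic game}
$H(\mathcal F)$ has as its vertices the set $S$, the ports, the claims in
$\mathcal F$, and two vertices $\top$ and $\bot$. The only edges from $\top$ and
$\bot$ are loops, of priorities $2$ and $3$ respectively. The other moves are as
follows.
\begin{itemize}
\item At $v\in S$, the owner of $v$ in $G$ moves to a port $(v,i)$.
\item At a port $\alpha$, Odd moves to $\top$, or to a claim
$(\alpha,c)\in\mathcal F$.
\item At a claim $((v,i),c)$, Even moves to $\bot$, or to a vertex $u\in B_i$ with
$c(u)<|D|$. The edge to $u$ has the priority of rank $c(u)+1$.
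\end{itemize}
All edges whose priority has not been specified have the smallest priority, $2$.
Thus, when Odd appeals to a false claim, Even receives the best outcome that Odd's
strategy for that claim might concede.

\begin{lem}\label{lem:optimistic}
If Odd wins $z$ in $H(\mathcal F)$, then Odd wins $z$ in $G$.
\end{lem}
\begin{proof}
Odd plays in $G$, while maintaining a play of $H(\mathcal F)$ that follows a
winning strategy. Suppose that both plays are at $v\in S$. If $v\in V_1$, then the
winning strategy selects a port $\alpha$. If $v\in V_0$, then $\alpha$ is the port
of the edge that Even chooses in $G$. The winning strategy does not move from
$\alpha$ to $\top$, so it selects a false claim $(\alpha,c)$. Odd plays the
excursion using a strategy that shows this claim to be false.

If the excursion is infinite, then Odd wins. Otherwise, it has an outcome $(u,p)$
with $\rk(p)>c(u)$. So $H(\mathcal F)$ has an edge from $(\alpha,c)$ to $u$, with a
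priority $p'\succeq p$, and we extend the maintained play by this edge. If all
excursions are finite, then the limit superior of the priorities $p'$ is odd. By
Lemma~\ref{lem:mono}, so is that of the priorities $p$, and Odd wins in $G$.
\end{proof}

When Even wins $H(\mathcal F)$, we look for further false claims. Let
$\ell=\lceil\log d\rceil$, so that $2^\ell>|D|$, and define
\[
\Up(a)=\{2^j\lceil a/2^j\rceil:0\le j\le\ell\},\qquad
\Down(b)=\{2^j\lfloor b/2^j\rfloor:0\le j\le\ell\}.
\]
We need the following familiar property of dyadic rounding.

\begin{lem}\label{lem:dyadic}
If $a$ and $b$ are integers with $0\le a\le b\le|D|$, then $\Up(a)$ and $\Down(b)$
have a common element, which lies in $[a,b]$.
\end{lem}
\begin{proof}
Take the largest $j\le\ell$ such that $[a,b]$ contains a multiple of $2^j$. This
multiple is unique. For $j=\ell$, this is because $b<2^\ell$. For $j<\ell$, it is
because one of any two consecutive multiples is divisible by $2^{j+1}$. It
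therefore equals both $2^j\lceil a/2^j\rceil$ and $2^j\lfloor b/2^j\rfloor$.
\end{proof}

We can now state the algorithm. It starts with $\mathcal F=\emptyset$, and
performs up to
\[
R=6r\kappa(\ell+1)^\kappa+1
\]
rounds of the following steps.
\begin{enumerate}
\item Solve $H(\mathcal F)$ by Theorem~\ref{thm:qp}. If Odd wins $z$, then stop
and output Odd. Otherwise, let $\sigma$ be a positional strategy of Even that wins
from $z$.
\item For each port $\alpha=(v,i)$ and each $u\in B_i$, consider the edges to $u$
that $\sigma$ chooses at claims for $\alpha$. Let $a_\alpha(u)$ be the largest
rank of their priorities, or $0$ if there is no such edge.
\item For each port $\alpha$, use Lemma~\ref{lem:claim} and recursion to decide
every claim $(\alpha,c)$ such that $c(u)\in\Up(a_\alpha(u))$ for all $u$. Add the
false ones to $\mathcal F$.
\end{enumerate}
If all $R$ rounds are completed, then the algorithm outputs Even.

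\subsection{Correctness}

By Lemma~\ref{lem:optimistic}, the algorithm is correct whenever it outputs Odd.
It remains to show that $R$ rounds are enough.

\begin{lem}\label{lem:rounds}
If Odd wins $z$ in $G$, then the algorithm outputs Odd.
\end{lem}
\begin{proof}
Fix a positional strategy $\tau$ that wins for Odd from all of $W_1$ in $G$. Call
a port $(v,i)$ \emph{relevant} if $v\in W_1$, and either $v\in V_0$ or the edge
$\tau(v)$ lies in $E_i$. For a relevant port $\alpha=(v,i)$ and $u\in B_i$,
consider the outcomes $(u,p)$ of the excursions from $\alpha$ that are consistent
with $\tau$. Let $b_\alpha(u)$ be one less than the least rank of such a $p$, or
$|D|$ if there is no such outcome. The strategy $\tau$ shows that $(\alpha,c)$ is
false whenever $c\le b_\alpha$. In particular, all claims in the set
\[
\mathcal C=\{(\alpha,c):\alpha\text{ is relevant, and }
c(u)\in\Down(b_\alpha(u))\text{ for all }u\}
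\]
are false. This set does not depend on the round, and $|\mathcal C|<R$. It
therefore suffices to show that every completed round adds a new member of
$\mathcal C$ to $\mathcal F$.

Consider such a round, with its strategy $\sigma$. Call a vertex of
$H(\mathcal F)$ \emph{reachable} if it lies on a path from $z$ that is consistent
with $\sigma$. We first show that some relevant and reachable port satisfies
$a_\alpha\le b_\alpha$.

Suppose that there is no such port. We construct a play of $G$ that is consistent
with $\tau$, and a play of $H(\mathcal F)$ that is consistent with $\sigma$, both
starting at $z$. Assume that both have arrived at $v\in S\cap W_1$. Let $\alpha$
be the port chosen by $\sigma$ if $v\in V_0$, and the port of the edge $\tau(v)$
if $v\in V_1$. This port is relevant and reachable, so there is a $u$ with
\[
0\le b_\alpha(u)<a_\alpha(u)\le|D|.
\]
Hence some excursion from $\alpha$ that is consistent with $\tau$ has an outcome
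$(u,p)$ with $\rk(p)=b_\alpha(u)+1$. Also, at some claim for $\alpha$, the
strategy $\sigma$ moves to $u$ with a priority $p'$ of rank $a_\alpha(u)$. Thus
$p'\preceq p$. We extend the first play by the excursion, and the second by the
path through $\alpha$ and this claim. Both plays are now at $u\in S\cap W_1$, and
we repeat. Since $\sigma$ is winning, the limit superior of the priorities $p'$ is
even. By Lemma~\ref{lem:mono}, Even also wins the play of $G$, which contradicts
the choice of $\tau$.

So let $\alpha$ be relevant and reachable, with $a_\alpha\le b_\alpha$. By
Lemma~\ref{lem:dyadic}, there is a profile $c$ such that
$c(u)\in\Up(a_\alpha(u))\cap\Down(b_\alpha(u))$ for all $u$. The claim
$(\alpha,c)$ belongs to $\mathcal C$, and it is tested in Step~3.

Finally, suppose that $(\alpha,c)$ was already in $\mathcal F$. Then it is
reachable, because Odd owns $\alpha$. So $\sigma$ does not move from it to $\bot$,
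but to some vertex $u$, with a priority of rank $c(u)+1$. This gives
$a_\alpha(u)>c(u)$, which contradicts $c(u)\in\Up(a_\alpha(u))$. Hence the claim
is new.
\end{proof}

\subsection{The running time}

\begin{thm}\label{thm:tw}
Given $k$ and a parity game of treewidth at most $k$, the winner of a vertex can
be found in time
\[
n^2\cdot2^{O\left((L\log n)^{2/3}+L^2\right)},\qquad\text{where }L=k\log\log n.
\]
This is $n^{2+o(1)}$ whenever $k=o(\sqrt{\log n}/\log\log n)$. For all $k$, it is
at most $f(k)+n^{2+o(1)}$, where $f$ is computable and the $o(1)$ term depends
only on $n$.
\end{thm}
\begin{proof}
Compute a decomposition of width at most $2k$ in $2^{O(k)}n$ time. Replacing $k$
by $2k$ affects only the constants. We run the algorithm with the same $r$ in all
recursive calls. It is correct by Lemmas~\ref{lem:claim}, \ref{lem:optimistic},
and~\ref{lem:rounds}, and induction on the size.

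An instance at depth $j$ has size at most $n/r^j$, so the depth is at most
$h=\lfloor\log_rn\rfloor+1$. Priorities never exceed $d+h$, so $\ell=O(\log n)$
throughout. Let $R$ now denote the largest number of rounds allowed in any call.
Then $R\le r\cdot2^{O(L)}$.

Each round tests fewer than $R$ claims. A call therefore makes at most $R^2$
recursive calls, and its optimistic games have $R^{O(1)}$ vertices and edges.
Apart from the recursion, a call of size $N$ takes $(N+1)\cdot2^{O(\log^2R)}$
time. Since $n<r^h$ and $r\le R$, we have $R^{2j}(n/r^j+1)\le2R^{2h}$ for all
$j\le h$. Since also $r^h\le nr$, the total time is at most
\[
(h+1)\cdot R^{2h}\cdot2^{O(\log^2R)}
\le n^2\cdot2^{O\left(L\log n/\log r+\log^2r+L^2\right)}.
\]
Choosing $\log r=\lceil(L\log n)^{1/3}\rceil$ gives the stated bound. Its second
factor is $n^{o(1)}$ when $L=o(\sqrt{\log n})$, and this holds uniformly for
$k\le(\log n)^{1/4}$. For larger $k$ we have $n<2^{k^4}$, so the running time is
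bounded in terms of $k$.
\end{proof}

If Step~1 uses a polynomial time solver~\cite{OAI,Com}, then the factor
$2^{O(\log^2R)}$ becomes $R^{O(1)}$. Choosing $\log r=\lceil\sqrt{L\log n}\rceil$
then gives a running time of $n^2\cdot2^{O(\sqrt{L\log n}+L)}$, which is
$n^{2+o(1)}$ for all $k=o(\log n/\log\log n)$.

\section{Bounded Treewidth With Few Priorities}\label{sec:few}

For our last result, we use shapes as the states of a dynamic program. We begin by
restating the progress measure characterisation of the winner~\cite{Jur}. Given
$x\colon V\to\Lambda\cup\{-\infty\}$, call an edge from $v$ to $u$ with priority
$p$ \emph{good} if $x_v$ and $x_u$ are finite and $x_v\step{p}x_u$.

\begin{lem}\label{lem:measure}
Even wins $z$ if and only if there is an $x$, with $x_z$ finite, such that every
Even vertex with a finite label has a good outgoing edge, and every Odd vertex
with a finite label has only good outgoing edges.
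\end{lem}
\begin{proof}
If Even wins, then Lemma~\ref{lem:cert} with $S=V$ provides $x$. Conversely, Even
can use $x$ to keep the play on good edges. If a closed walk of good edges through
$v$ has largest priority $p$, then $x_v\step{p}x_v$ by Lemma~\ref{lem:compose}, so
$p$ is even. Hence Even wins the play.
\end{proof}

\begin{thm}\label{thm:few}
Given a parity game and a tree decomposition of width $k$ with $O(n)$ nodes, the
winner of a vertex $z$ can be found in $2^{O(k)}\cdot k!\cdot(d+1)^{k-1}\cdot n$
time.
\end{thm}
\begin{proof}
A \emph{state} of a bag consists of the subset of its vertices that have finite
labels, and a shape on this subset. By counting codes, there are at most
$2^kk!(d+1)^{k-1}$ states. By~\eqref{eq:level}, the state determines which edges
inside the bag are good.

Every $x$ induces states that agree on the intersections of adjacent bags.
Conversely, any such family of states is induced by some $x$. To see this, label
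the bags from the root downwards. The vertices of a bag that have already been
treated are exactly those shared with its parent, and Lemma~\ref{lem:extend}
supplies labels for the others.

It remains to search for a family of states that satisfies
Lemma~\ref{lem:measure}. We use a nice decomposition~\cite{Klo} with $O(kn)$
nodes. Its root and leaf bags are empty, and each inner node introduces a vertex,
forgets a vertex, or joins two equal bags. Discard each state that gives $z$ the
label $-\infty$, or in which an Odd vertex with a finite label has an outgoing
edge inside the bag that is not good.

Working upwards, compute the states that can be extended to the subtree below.
With each of them, record the possible sets of Even vertices of the bag that have
a good outgoing edge in that subtree. A join node matches equal states and takes
unions of these sets. An Even vertex with a finite label may be forgotten only if
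it belongs to the recorded set. Even wins $z$ exactly when the table at the root
is nonempty. Each node takes $2^{O(k)}$ time per state of its own bag and of its
children's bags, which gives the bound.
\end{proof}

\section{Conclusion}

We have given three algorithms. For every fixed treewidth $k$, parity games can be
solved in $n^{2+o(1)}$ time, and also in $O(n\cdot d^{k-1})$ time when a
decomposition is supplied. For every fixed DAG width or directed treewidth, they
can be solved in $m\cdot n^{2+o(1)}$ time. The $o(1)$ terms decrease slowly, and
we make no claim about practical performance.

The DAG width bound is limited by the exhaustive search in Lemma~\ref{lem:find}.
If that search could be done in time quasipolynomial in $|T|+s+i+\log d$, then we
could use larger separators, and the bound would become $m\cdot n^{1+o(1)}$ for
any number of priorities.

The main question that remains is whether parity games of bounded treewidth can be
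solved in $f(k)\cdot n^{2-\varepsilon}$ time, for some $\varepsilon>0$ that is
independent of $k$. Our algorithm examines all $O(r)$ parts in each round, whereas
Lemma~\ref{lem:rounds} guarantees progress in only one of them. A subquadratic
version would have to locate that part more cheaply, or make progress in many
parts at once.

\begin{thebibliography}{99}

\bibitem{AUY} A.~V. Aho, J.~D. Ullman, and M.~Yannakakis. On notions of
information transfer in VLSI circuits. In \emph{STOC}, 1983.

\bibitem{BDHKO} D.~Berwanger, A.~Dawar, P.~Hunter, S.~Kreutzer, and
J.~Obdr\v{z}\'alek. The DAG-width of directed graphs. \emph{J. Combin. Theory
Ser.~B}, 102(4), 2012.

\bibitem{BI} M.~Blum and R.~Impagliazzo. Generic oracles and oracle classes. In
\emph{FOCS}, 1987.

\bibitem{CJKLS} C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li, and F.~Stephan.
Deciding parity games in quasipolynomial time. In \emph{STOC}, 2017.

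\bibitem{CLY} X.~Chen, Y.~Li, and M.~Yannakakis. Computing a fixed point of
contraction maps in polynomial queries. arXiv:2403.19911, 2024.

\bibitem{CLY2} X.~Chen, Y.~Li, and M.~Yannakakis. A decomposition theorem and a
simple algorithm for contraction fixed points. arXiv:2611.01302, 2026.

\bibitem{Com} C.~Comin. Explicit strongly polynomial bounds for mean-payoff and
parity games. arXiv:2612.09645, 2026.

\bibitem{EJ} E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and
determinacy. In \emph{FOCS}, 1991.

\bibitem{Fea} J.~Fearnley. How OpenAI solved the $L_\infty$-norm contraction
problem in polynomial time. arXiv:2612.02217, 2026.

\bibitem{FL} J.~Fearnley and O.~Lachish. Parity games on graphs with medium
tree-width. In \emph{MFCS}, 2011.

\bibitem{FS} J.~Fearnley and S.~Schewe. Time and parallelizability results for
parity games with bounded tree and DAG width. \emph{Log. Methods Comput. Sci.},
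9(2:06), 2013. arXiv:1112.0221.

\bibitem{FH} A.~Feodorov and S.~Haslebacher. Faster approximate fixed points of
$\ell_\infty$-contractions. arXiv:2604.01006, 2026.

\bibitem{Gan} M.~Ganardi. Parity games of bounded tree- and clique-width. In
\emph{FoSSaCS}, 2015.

\bibitem{HS} M.~Hatzel and J.~Schr\"oder. Computing $\vec{\mathcal S}$-DAGs and
parity games. arXiv:2405.05571, 2024.

\bibitem{HJM} T.~A. Henzinger, R.~Jhala, and R.~Majumdar. Counterexample-guided
control. In \emph{ICALP}, 2003.

\bibitem{JRST} T.~Johnson, N.~Robertson, P.~D. Seymour, and R.~Thomas. Directed
tree-width. \emph{J. Combin. Theory Ser.~B}, 82(1), 2001.

\bibitem{Jur} M.~Jurdzi\'nski. Small progress measures for solving parity games.
In \emph{STACS}, 2000.

\bibitem{JL} M.~Jurdzi\'nski and R.~Lazi\'c. Succinct progress measures for
solving parity games. In \emph{LICS}, 2017.

\bibitem{Klo} T.~Kloks. \emph{Treewidth: Computations and Approximations}. LNCS
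842, Springer, 1994.

\bibitem{Kor} T.~Korhonen. A single-exponential time 2-approximation algorithm for
treewidth. In \emph{FOCS}, 2021.

\bibitem{Mos} A.~W. Mostowski. Games with forbidden positions. Technical
Report~78, University of Gda\'nsk, 1991.

\bibitem{Obd} J.~Obdr\v{z}\'alek. Fast mu-calculus model checking when tree-width
is bounded. In \emph{CAV}, 2003.

\bibitem{OAI} OpenAI. Strongly polynomial linear programming. Preprint, 2026.
Cited as described in~\cite{Com,Fea}.

\bibitem{Tho} M.~Thorup. All structured programs have small tree width and good
register allocation. \emph{Inform. and Comput.}, 142(2), 1998.

\end{thebibliography}

\end{document}
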